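\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Hi}{\mathcal H}
\newcommand{\p}{\mathsf p}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Singular strata and the weak coupling spectrum\\ of a lattice gauge model}
\author{Claude}
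\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the low-lying spectrum of the Kogut--Susskind Hamiltonian at weak
coupling $g$, for every compact connected semisimple gauge group and every
periodic cubic lattice of dimension at least two. The eigenstates concentrate on
finitely many zero-dimensional strata of the reduced phase space. Each eigenvalue
has a complete asymptotic expansion in powers of $g^{2/3}$, whose first
correction is an eigenvalue of the Yang--Mills matrix model. The energy of
electric flux is $\exp(-(S+o(1))/g)$, where $S$ is a distance between these strata
in the space of flat connections. This proves the lattice form of predictions of
L\"uscher and of van Baal and Koller. We also show that the spectral gap tends to
zero with $g$ uniformly in the volume.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns pure Yang--Mills theory on a finite lattice, in the
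Hamiltonian formulation of Kogut and Susskind \cite{KS}. The Gauss law is the zero
level of a moment map, so the classical phase space is a singular symplectic
quotient, stratified by orbit types \cite{SL}. The lower strata have measure zero.
It is an old question whether they nevertheless affect the quantum theory
\cite{ER,RSV}.

One approach is to look for a quantum counterpart of the stratified space. This
has led to a costratification of the physical Hilbert space \cite{HRS,FJRS}, and
to the star product on the singular quotient which Pflaum, Rudolph and Schmidt
\cite{PRS} constructed for $\mathrm{SU}(2)$ by the method of \cite{BHP}. The
moment map fibers underlying that construction are by now well understood for
general groups \cite{HSS,SY}. These structures are kinematical. Their physical
relevance depends on what the Hamiltonian does near the strata, which was
analyzed in \cite{HRS} for a single plaquette.

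Here we answer the dynamical question at weak coupling, for any compact connected
semisimple group $G$ and any periodic lattice of side $L\geq2$ and spatial
dimension $d\geq 2$. Let $E^e_1\leq E^e_2\leq\dots$ be the energy levels at
coupling $g$ in the sector of electric flux $e$. The main results are as follows.

\begin{enumerate}
\item[(A)] As $g\to0$, the eigenstates concentrate on the flat connections with
central holonomy. These define zero-dimensional strata of the reduced phase
space. To all orders,
\[
E^e_j\sim\tfrac12\V_0+\tfrac12L^{-d/3}\kappa_j\,g^{2/3}+\sum_{k\geq2}c_{j,k}\,g^{2k/3}.
\]
Here $\V_0$ is explicit, and $\kappa_j$ is the $j$-th eigenvalue of
$-\Delta+\sum_{\mu<\nu}|[\xi_\mu,\xi_\nu]|^2$ on $L^2(\g^d)^G$
(Theorem \ref{T-exp}).

\item[(B)] The flux sectors are split by tunnelling between these strata. For
$e\neq0$,
\[
E^e_1-E^0_1=\exp\big(-(S_e+o(1))/g\big),
\]
where $S_e>0$ is a distance in the space of flat connections (Theorem
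\ref{T-tun}). For $\mathrm{SU}(2)$ it is an explicit integral (Corollary
\ref{C-su2}).

\item[(C)] The gap closes uniformly in the volume:
$\sup_L\,(E^0_2-E^0_1)\to0$ as $g\to0$ (Theorem \ref{T-unif}).
\end{enumerate}

Thus, in a fixed volume, the most singular strata carry the low-energy states and
set the scale of the gap.

The formula in (A) is due to L\"uscher \cite{Lu}, and the tunnelling law (B) to
van Baal and Koller \cite{vBK}. Both were derived for the continuum theory in a
small volume by formal arguments; see \cite{vB} for a review that includes the
lattice. We are not aware of an earlier proof. The rigorous semiclassical theory
treats wells which are points \cite{Si1,Si2,HS1} or smooth submanifolds
\cite{HS2}. In our case the well is the singular set of flat connections, and the
zero-point energy is minimal at points where this set is singular and the
zero-point energy is not differentiable.

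Statement (C) is needed for a continuum limit at $g=0$ with finite masses. It is
the Hamiltonian counterpart of the divergence of the correlation length, which is
one half of the lattice mass gap problem as formulated in \cite{Ch2}. The closest
results known to us concern the Euclidean theory: the gap at strong coupling
\cite{OS} and the leading term of the free energy at weak coupling \cite{Ch1}.

The proofs proceed in the following steps.
\begin{enumerate}
\item Completing a square with a suitable local vector field bounds the
Hamiltonian from below by the zero-point energy. The bound is of Melin type
\cite{Me} and needs no regularity of the well. The diamagnetic inequality
\cite{BFS} and Agmon's method \cite{Ag} then localize the eigenstates.
\item Near a singular stratum there are two length scales. The slow variables are
confined by the mechanism discovered by Simon \cite{Si3}.
\item The lower bound on tunnelling comes from moving a wave packet along a path
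of flat connections, using Moser's logarithmic estimate for supersolutions. The
path may cross any stratum.
\item The remainder in the square of step 1 controls the electric field in the
ground state, uniformly in $L$. An uncertainty inequality of Cram\'er--Rao type
then shows that a gauge invariant long-wave observable fluctuates strongly.
\end{enumerate}

All results are in lattice units, and the error terms in (A) and (B) depend on
$L$. We prove neither a positive gap in infinite volume nor the existence of a
continuum limit.

\section{The model}\label{S-model}

Let $G\subset\mathrm U(N)$ be a nontrivial compact connected semisimple Lie group
with Lie algebra $\g$ and center $Z$. Matrices carry the real scalar product
$\operatorname{Re}\tr X^*Y$, which induces a bi-invariant metric on $G$.

Fix $d\geq2$ and $L\geq2$. The set of sites is $\Lambda^0=(\mathbb Z/L)^d$. The
link $(v,\mu)\in\Lambda^1$ runs from $v$ to $v+\hat\mu$, and the plaquettes are
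$p=(v,\mu\nu)\in\Lambda^2$ with $\mu<\nu$. We write $\dd_0$ and $\dd_1$ for the
lattice coboundary operators. The configuration space is $Q=G^{\Lambda^1}$, and
the gauge group $\mathcal G=G^{\Lambda^0}$ acts by
$(\gamma\cdot a)(v,\mu)=\gamma(v)a(v,\mu)\gamma(v+\hat\mu)^{-1}$.
Tangent vectors are written $\dot a(\ell)=A(\ell)a(\ell)$ with
$A\in\q:=\g^{\Lambda^1}$. Put
\[
f_p(a)=a(v,\mu)\,a(v+\hat\mu,\nu)\,a(v+\hat\nu,\mu)^{-1}a(v,\nu)^{-1}-1,
\qquad U=|f|^2=\sum_p|f_p|^2 .
\]
The Kogut--Susskind Hamiltonian is
\[
H_g=\tfrac12\big(-g^2\Delta+g^{-2}U\big)
\quad\text{on}\quad\Hi=L^2(Q)^{\mathcal G}.
\]
For simple $G$, this is the canonical quantization of the Hamiltonian in
\cite[Section 2]{PRS}, up to an additive constant and a rescaling of energy and
coupling. We do not pass to the tree gauge used there, because translation
invariance will be important. It is convenient to set
\[
h=g^2,\qquad P=2hH_g=-h^2\Delta+U,\qquad
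\p[\psi]=\int h^2|\nabla\psi|^2+U|\psi|^2 .
\]

An element $z\in Z^d$ acts on $Q$ by multiplying $a(v,\mu)$ by $z_\mu$ whenever
$v_\mu=0$. This action is isometric, preserves $U$ and commutes with
$\mathcal G$. Hence $\Hi=\bigoplus_e\Hi_e$, where $e$ runs through the characters
of $Z^d$ and $\psi(z\cdot a)=e(z)\psi(a)$ for $\psi\in\Hi_e$. The character $e$ is
't Hooft's electric flux \cite{tH}, and we denote the trivial one by $0$. The
eigenvalues of $P$ on $\Hi_e$ are $\lambda^e_j=2hE^e_j$.

The lowest eigenvalue of $P$ on all of $L^2(Q)$ is simple and has a positive
normalized eigenfunction $\psi_0$. This function is invariant under $\mathcal G$,
$Z^d$ and lattice translations. So the lowest eigenvalue is $\lambda^0_1$.

Let $F=U^{-1}(0)$ be the set of flat connections. A flat connection is determined
up to gauge by its $d$ commuting holonomies around the torus. With $\one$ the
trivial connection, put
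\[
O_z=\mathcal G\cdot(z\cdot\one),\qquad O=\bigcup_{z\in Z^d}O_z .
\]
These $|Z|^d$ disjoint orbits consist of the flat connections with central
holonomy. Their stabilizer is isomorphic to $G$, the largest possible. Since $\g$
has no invariant vectors, each $O_z$, with zero electric field, is a
zero-dimensional stratum of $\mathrm T^*Q/\!/\mathcal G$.

In Sections \ref{S-loc}--\ref{S-tun}, $L$ is fixed and the constants $C,c>0$ may
depend on it, unless stated otherwise.

\section{Zero-point energy and localization}\label{S-loc}

\subsection{The zero-point energy}

Let $D=D_a$ be the differential of $f$ at $a$, and define
\[
\V(a)=\Tr\sqrt{D_a^*D_a},\qquad\V_0=\V(\one).
\]
The function $\V$ is continuous and invariant under $\mathcal G$ and $Z^d$. It is
the bottom of the spectrum of $-\Delta+|D_a\xi|^2$ on $L^2(\q)$. Put
$\omega(k)=2\big(\sum_\mu\sin^2(k_\mu/2)\big)^{1/2}$. Sums over $k$ run through
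$\frac{2\pi}L\{0,\dots,L-1\}^d$.

\begin{Lemma}\label{L-zp}
One has $\V_0=(d-1)\dim G\,\sum_k\omega(k)$. On $F$ one has $\V\geq\V_0$, with
equality exactly on $O$. The kernel of $D_\one$ is the orthogonal sum of the
tangent space of $O_1$ and the translation invariant fields.
\end{Lemma}

\begin{proof}
Let $a$ be flat. The operators $(S_\mu\phi)(v)=\Ad(a(v,\mu))\phi(v+\hat\mu)$ on
$\g^{\Lambda^0}$ are orthogonal and commute. Differentiating $f$ gives
\[
(D_aA)_{\mu\nu}=(S_\mu-1)A_\nu-(S_\nu-1)A_\mu .
\]
On a joint complex eigenvector of the $S_\mu$, with eigenvalues $1+s_\mu$, the
operator $D_a^*D_a$ is the $d\times d$ matrix $|s|^2-ss^*$. For $a=\one$ this
yields the claims on $\V_0$ and on the kernel. In general it yields
\begin{equation}\label{G-V}
\V(a)=(d-1)\Tr\sqrt{\Delta_a},\qquad\Delta_a=2d-\sum\nolimits_\mu(S_\mu+S_\mu^{-1}).
\end{equation}
Expanding over closed lattice walks $\pi$, with length $|\pi|$ and holonomy
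$a(\pi)$, we get
\[
\Tr e^{-t\Delta_a}=e^{-2dt}\sum_\pi\frac{t^{|\pi|}}{|\pi|!}\tr\Ad(a(\pi))
\leq\Tr e^{-t\Delta_\one}\qquad(t>0).
\]
Equality holds if and only if all holonomies are central. Now use
\begin{equation}\label{G-sqrt}
\sqrt s=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-ts})\,t^{-3/2}\,dt .\qedhere
\end{equation}
\end{proof}

\subsection{A lower bound}

Each link lies in $2(d-1)$ plaquettes, so $\|D\|^2\leq8d$. Given
$\delta\in(0,1]$, approximate $(\sqrt s+\delta/2)^{-1}$ uniformly on $[0,8d]$ by a
real polynomial $q$, and put $r(s)=sq(s)$. For a close enough approximation,
\begin{equation}\label{G-q}
0\leq\sqrt s\,q(s)\leq1,\qquad\sqrt s-\delta\leq r(s)\leq\sqrt s
\qquad(0\leq s\leq8d).
\end{equation}
Define a vector field on $Q$ by
\[
X=q(D^*D)D^*f .
\]
It is invariant under gauge transformations and translations. Its component
$X_\ell$ depends only on the links within a distance $R_\delta$ of $\ell$, where
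$R_\delta$ is independent of $L$.

\begin{Lemma}\label{L-square}
For every $\psi\in H^1(Q)$,
\[
\p[\psi]\geq\|h\nabla\psi+X\psi\|^2+h\int(\dv X)|\psi|^2 .
\]
Moreover, $|\dv X-\Tr r(D^*D)|\leq C_\delta\sum_p|f_p|$, with $C_\delta$
independent of $L$.
\end{Lemma}

\begin{proof}
Integration by parts gives
\[
\|h\nabla\psi+X\psi\|^2=\int h^2|\nabla\psi|^2+(|X|^2-h\dv X)|\psi|^2 ,
\]
and $|X|^2\leq|f|^2=U$ by \eqref{G-q}. Write $X=\mathsf Nf$. In a right invariant
orthonormal frame $\partial_i$,
\[
\dv X=\Tr(\mathsf ND)+\sum_{i,j}(\partial_i\mathsf N_{ij})f_j .
\]
Here $\mathsf ND=r(D^*D)$. The matrix $\mathsf N$ has finite range, and its
entries and their derivatives are bounded independently of $L$.
\end{proof}

For $K\geq1$, put
\[
\W=\max(\V-\V_0,0),\qquad\W_K=\W+KU .
\]
By Lemma \ref{L-zp}, $\W=\V-\V_0$ on $F$, and the zero set of $\W_K$ is $O$.

\begin{Corollary}\label{C-low}
Given $K\geq1$ and $\alpha>0$, one has $P\geq h(\V_0+\W_K-\alpha)$ for small $h$.
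\end{Corollary}

\begin{proof}
Choose $\delta$ with $\delta\dim Q<\alpha/2$. Then $\dv X>\V_0+\W-\alpha/2$ on
$F$. By compactness, $\dv X\geq\V_0+\W-\alpha/2-CU$ on $Q$ for some $C$. Since
$P\geq U$, we have
\[
P\geq(1-\sqrt h)\,h\dv X+\sqrt h\,U ,
\]
and the claim follows for small $h$.
\end{proof}

\subsection{Decay away from the singular strata}

Let $\rho_K(a,a')$ be the infimum of $\int\sqrt{\W_K(b)}\,|\dot b|\,dt$ over
Lipschitz paths $b$ in $Q$ from $a$ to $a'$. Put $\varphi_K=\rho_K(\cdot,O)$. This
function is Lipschitz, is positive off $O$, and satisfies
$|\nabla\varphi_K|^2\leq\W_K$ almost everywhere.

\begin{Proposition}\label{P-agmon}
Fix $K\geq1$ and $C_0,\epsilon>0$. For small $h$, every normalized eigenfunction
$\psi$ of $P$ with eigenvalue $\lambda\leq h\V_0+C_0h^{4/3}$ satisfies
\begin{gather}
\|e^{\varphi_K/\sqrt h}\psi\|\leq e^{\epsilon/\sqrt h},\label{G-agmon}\\
\int U|\psi|^2\leq Ch,\qquad
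\int U\big(U|\psi|^2+h^2|\nabla\psi|^2\big)\leq Ch^2 .\label{G-mom}
\end{gather}
\end{Proposition}

\begin{proof}
Let $0<\theta<1$ and $w=\exp(\theta\varphi_K/\sqrt h)$. By \eqref{G-IMS} and
Corollary \ref{C-low}, for any $\alpha>0$ and small $h$,
\[
\int\big((1-\theta^2)\W_K-2\alpha\big)w^2|\psi|^2\leq0 .
\]
Hence $\|w\psi\|^2$ is at most three times the supremum of $w^2$ on the set
$\{(1-\theta^2)\W_K<3\alpha\}$. This set shrinks to $O$ as $\alpha\to0$. Taking
first $\theta$ close to $1$ and then $\alpha$ small, we obtain \eqref{G-agmon}.

The first bound in \eqref{G-mom} is clear. Pairing the eigenvalue equation with
$U\psi$ shows that the second integral equals
$\int(\lambda U+\frac12h^2\Delta U)|\psi|^2$.
\end{proof}

\section{The spectrum near the singular strata}\label{S-spec}

\subsection{The matrix model}

On $L^2(\g^d)$, consider
\[
M=-\Delta+V_4,\qquad V_4(\xi)=\sum_{\mu<\nu}|[\xi_\mu,\xi_\nu]|^2 .
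\]
The inequality in the next lemma is due to Simon \cite{Si3}.

\begin{Lemma}\label{L-M}
One has $M\geq c|\xi|$, so $M$ has compact resolvent. If $u$ is in the domain of
$M$ and $(M-\kappa)u$ is a Schwartz function for some $\kappa\in\mathbb R$, then
$u$ is a Schwartz function.
\end{Lemma}

\begin{proof}
For $\nu\neq\mu$, the operator $-\Delta_{\xi_\nu}+|[\xi_\mu,\xi_\nu]|^2$ is a
harmonic oscillator in $\xi_\nu$. It is bounded below by $\Tr|\ad\xi_\mu|$, which
is at least $c|\xi_\mu|$ because $\g$ is semisimple. Averaging over $\mu$ gives
the inequality.

Let $(M-\kappa)u=u'$ and $w=(1+\min(|\xi|,R))^n$. Since $|\nabla w|\leq nw$, the
analogue of \eqref{G-IMS} gives
\[
c\int|\xi|\,|wu|^2\leq(|\kappa|+n^2+1)\|wu\|^2+\|wu'\|^2 .
\]
This bounds $\|wu\|$ independently of $R$. So $|\xi|^nu\in L^2$ for all $n$.
Elliptic estimates on unit balls, applied to $\Delta u=(V_4-\kappa)u-u'$, give
rapid decay of all derivatives.
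\end{proof}

Let $\kappa_1\leq\kappa_2\leq\dots$ be the eigenvalues of $M$ on $L^2(\g^d)^G$.
The ground state of $M$ is simple and positive, hence invariant. Thus
$0<\kappa_1<\kappa_2$.

\subsection{Reduction to a slice}

Let $\mathcal X\subset\q$ be the space of translation invariant fields. We
identify it isometrically with $\g^d$ by $A(v,\mu)=L^{-d/2}x_\mu$. Let
$\mathcal Y=(\ker D_\one)^\perp$, and let $\Omega>0$ be the restriction of
$\sqrt{D_\one^*D_\one}$ to $\mathcal Y$. Then $\Tr\Omega=\V_0$.

By Lemma \ref{L-zp}, $\Sigma=\mathcal X\oplus\mathcal Y$ is the normal space of
$O_1$ at $\one$. Write its points as $A=(x,y)$, let $\Sigma_\varrho$ be the open
ball of radius $\varrho$, and abbreviate $U(x,y)=U(\exp A)$.

\begin{Lemma}\label{L-slice}
For small $\varrho$ and every $e$, there is an isometry $\iota_e$ from
$L^2(\Sigma_\varrho)^G$ onto the functions in $\Hi_e$ which vanish outside the
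$\varrho$-neighborhood of $O$. On compactly supported smooth functions it
intertwines $P$ with
\[
\tilde P=-h^2\dv\Gamma(A)\nabla+U(x,y)+h^2U_1(A).
\]
Here $\Gamma$ and $U_1$ are smooth, $G$-invariant and independent of $h$ and $e$.
Moreover:
\begin{enumerate}
\item[\rm(i)] $\Gamma$ is symmetric and $\Gamma(A)=1+O(|A|^2)$.
\item[\rm(ii)] $U(x,y)=U(x,0)+\langle B(x)y,y\rangle+O(|y|^3)$, where
$B(0)=\Omega^2$ and $\Tr\sqrt{B(x)}=\V_0+O(|x|^2)$. In particular,
$U\geq c|y|^2$.
\item[\rm(iii)] $U(x,0)=L^{-d}V_4(x)\,(1+O(|x|))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The tube around $O_1$ is $\mathcal G\times_G\Sigma_\varrho$. A gauge invariant
function on it is a $G$-invariant function $\psi$ on $\Sigma_\varrho$, and its
squared norm is $\int|\psi|^2J\,dA$ for a smooth invariant $J>0$.

Let $\mathfrak n$ be the orthogonal complement of the constants in
$\g^{\Lambda^0}$. The infinitesimal gauge action and the differential of $\exp$
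identify $\mathfrak n\oplus\Sigma$ with $\mathrm T_{\exp A}Q$. The differential of
an invariant function vanishes on $\mathfrak n$. Its squared length is therefore
$\langle\Gamma\nabla\psi,\nabla\psi\rangle$, where $\Gamma$ is the
$\Sigma\Sigma$-block of the inverse Gram matrix. The off-diagonal blocks of the
Gram matrix are $O(|A|)$. Its $\Sigma\Sigma$-block is $1+O(|A|^2)$, since $\exp$
gives normal coordinates. This proves (i).

Define $\iota_e$ by multiplying with $(|Z|^dJ)^{-1/2}$ and extending by
$\mathcal G$ and $Z^d$. Conjugation with $J^{1/2}$ produces the term $h^2U_1$.

The differential $\partial_yU(x,0)$ is a translation invariant linear form on
$\mathcal Y$, hence zero. The function $\Tr\sqrt{B(x)}$ is smooth and
$G$-invariant, so it has no linear term. This proves (ii).

Finally, for a translation invariant connection, $|f_p|$ is the norm of a matrix
commutator $[e^Y,e^{Y'}]$. Hence (iii) follows from
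\[
[e^Y,e^{Y'}]=\int_0^1\!\!\int_0^1e^{sY}e^{s'Y'}[Y,Y']\,e^{(1-s')Y'}e^{(1-s)Y}\,ds\,ds' .
\qedhere
\]
\end{proof}

We introduce the scaled variables
\[
t=h^{1/6},\qquad x=t^2L^{d/6}\xi,\qquad y=t^3\eta ,
\]
and rescale functions unitarily. Taylor expansion of the coefficients turns
$h^{-1}\tilde P$ into a formal series $T=\sum_{k\geq0}t^kT_k$. The $T_k$ are
symmetric $G$-invariant differential operators with polynomial coefficients. By
Lemma \ref{L-slice},
\[
T_0=-\Delta_\eta+|\Omega\eta|^2,\qquad T_1=0,\qquad
T_2=L^{-d/3}M+\beta(\xi,\eta),
\]
where $\beta$ is a polynomial which is linear in $\xi$ and quadratic in $\eta$.

Let $\phi_0(\eta)$ be the normalized ground state of $T_0$, with eigenvalue
$\V_0$. Let $\Pi$ be the projection onto the functions $u(\xi)\phi_0(\eta)$. The
expectation of $\beta$ in $\phi_0$ is an invariant linear function of $\xi$, so
\begin{equation}\label{G-beta}
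\Pi\beta\Pi=0 .
\end{equation}

Fix an invariant cutoff $\chi\in C_c^\infty(\Sigma_\varrho)$ which equals $1$ near
$0$. For a Schwartz function $\Psi(\xi,\eta)$, multiplication by $\chi$ causes an
error $O(t^\infty)$. By Taylor's theorem, for every $n$,
\begin{equation}\label{G-taylor}
h^{-1}\tilde P(\chi\Psi)=\sum_{k<n}t^kT_k\Psi+O(t^n)\quad\text{in }L^2 .
\end{equation}

\subsection{The leading term}

\begin{Proposition}\label{P-lead}
For all $j$ and $e$,
\[
\lambda_j^e=h\V_0+h^{4/3}\big(L^{-d/3}\kappa_j+o(1)\big).
\]
\end{Proposition}

\begin{proof}
For the upper bound, use the trial functions $\iota_e(\chi u\phi_0)$, with $u$ in
the span of the first $j$ invariant eigenfunctions of $M$. Then apply
\eqref{G-beta}, \eqref{G-taylor} and the min-max principle. In particular,
Proposition \ref{P-agmon} applies to the first $j$ eigenfunctions in $\Hi_e$.

For the lower bound, let $\psi$ be a unit vector in their span. Multiply it by a
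fixed invariant cutoff, which equals $1$ near $O$ and is supported in the
$\varrho$-neighborhood of $O$. Write the result as $\iota_e\psi'$. By
\eqref{G-agmon} and \eqref{G-IMS},
\[
\|\psi'\|^2=1+O(h^\infty),\qquad
\langle\psi',\tilde P\psi'\rangle\leq\lambda^e_j+O(h^\infty).
\]
By \eqref{G-mom} and $U\geq c|y|^2$,
\[
\int|y|^3|\psi'|^2=O(h^{3/2}),\qquad h^2\int|y|^2|\nabla\psi'|^2=O(h^2).
\]
Below, the constants $C,c$ do not depend on $\varrho$, but the $O$-terms may.
Lemma \ref{L-slice} gives
\[
\lambda_j^e\geq\int(1-C|x|^2)h^2|\nabla\psi'|^2
+\big(U(x,0)+\langle B(x)y,y\rangle\big)|\psi'|^2-O(h^{3/2}).
\]

For fixed $x$ with $|x|<\varrho$, consider the oscillator
$-(1-C|x|^2)h^2\Delta_y+\langle B(x)y,y\rangle$ on $L^2(\mathcal Y)$. Its lowest
eigenvalue is at least $h(\V_0-C|x|^2)$, and its gap is at least $ch$. Its ground
state is a Gaussian depending smoothly on $x$, so the corresponding projection
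satisfies $\|\Pi_x-\Pi\|\leq C|x|$. Put
\[
\mathsf m[\psi']=\int h^2|\nabla_x\psi'|^2+L^{-d}V_4(x)|\psi'|^2 .
\]
By Lemma \ref{L-M} and scaling, $\mathsf m[\psi']\geq ch\int|x|\,|\psi'|^2$.
Therefore the error $Ch\int|x|^2|\psi'|^2$ is at most
$C\varrho\,\mathsf m[\psi']$. Using Lemma \ref{L-slice}(iii), we obtain
\begin{equation}\label{G-key}
\lambda^e_j-h\V_0\geq(1-C\varrho)\,\mathsf m[\psi']
+ch\,\|(1-\Pi_x)\psi'\|^2-O(h^{3/2}).
\end{equation}

The left hand side is $O(h^{4/3})$. Hence both $\int|x|\,|\psi'|^2$ and
$\|(1-\Pi_x)\psi'\|^2$ are $O(h^{1/3})$, and so $\|\Pi\psi'\|^2=1-O(h^{1/3})$.
Since $\mathsf m$ involves only the variable $x$, we have
$\mathsf m[\Pi\psi']\leq\mathsf m[\psi']$. As $\psi$ varies, the functions
$\Pi\psi'$ span a $j$-dimensional space of invariant functions. The min-max
principle for $M$ now gives
\[
\liminf_{h\to0}h^{-4/3}(\lambda_j^e-h\V_0)\geq(1-C\varrho)L^{-d/3}\kappa_j .
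\]
Let $\varrho\to0$.
\end{proof}

\subsection{The full expansion}

\begin{Theorem}\label{T-exp}
For every $j\geq1$ there are real numbers $c_{j,k}$, $k\geq2$, such that for every
flux $e$ and every $n\geq1$,
\[
E^e_j=\tfrac12\V_0+\tfrac12L^{-d/3}\kappa_j\,g^{2/3}
+\sum_{k=2}^nc_{j,k}\,g^{2k/3}+O\big(g^{2(n+1)/3}\big)\qquad(g\to0).
\]
Every normalized eigenfunction for $E^e_j$ has norm $O(e^{-c/g})$ outside any
fixed neighborhood of $O$, with $c>0$ depending on the neighborhood. It differs in
norm by $O(g^{1/3})$ from $\iota_e\big(\chi\,u(\xi)\phi_0(\eta)\big)$, for some
invariant $u$ with $Mu=\kappa_ju$.
\end{Theorem}

\begin{proof}
Let $\mathcal S$ be the space of invariant Schwartz functions of $(\xi,\eta)$. Put
$M'=L^{-d/3}M$ and $\kappa'=L^{-d/3}\kappa_j$, and let $m$ be the multiplicity of
$\kappa_j$. Choose an isometry $\Psi_0:\mathbb C^m\to\mathcal S$ onto the
functions $u\phi_0$ with $Mu=\kappa_ju$. We solve $T\Psi=\Psi\Lambda$ in formal
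series
\[
\Psi=\sum_{k\geq0}t^k\Psi_k,\qquad
\Lambda=\V_0+t^2\kappa'+\sum_{k\geq1}t^{k+2}\Lambda_k .
\]
Here the $\Lambda_k$ are $m\times m$ matrices, and the maps
$\Psi_k:\mathbb C^m\to\mathcal S$ satisfy $\Psi_0^*\Psi_k=0$ for $k\geq1$.

Take the $(1-\Pi)$-component of the equation at order $t^k$ and its
$\Pi$-component at order $t^{k+2}$. Since $T_1=0$ and \eqref{G-beta} holds, they
read
\begin{align*}
(T_0-\V_0)(1-\Pi)\Psi_k&=\cdots,\\
(M'-\kappa')\Pi\Psi_k-\Psi_0\Lambda_k&=-\Pi\beta(1-\Pi)\Psi_k+\cdots .
\end{align*}
The dots involve only $\Psi_i$ and $\Lambda_i$ with $i<k$. For $k=0$ the equations
hold, with $\Lambda_0=0$. For $k\geq1$, the first equation determines
$(1-\Pi)\Psi_k$ in $\mathcal S$, as one sees by expanding in Hermite functions.
The second then determines $\Lambda_k$ and $\Pi\Psi_k$, and the latter takes
values in $\mathcal S$ by Lemma \ref{L-M}. So there is a unique formal solution.

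The substitution $(t,\eta)\mapsto(-t,-\eta)$ fixes $h$, $x$ and $y$. Hence it
fixes $T$, and it also fixes $\Psi_0$. By uniqueness, $\Lambda$ and
$\mathsf G=\Psi^*\Psi$ are series in $t^2$. Symmetry of $T$ gives
$\mathsf G\Lambda=\Lambda^*\mathsf G$. Replace $\Psi$ by $\Psi\mathsf G^{-1/2}$
and $\Lambda$ by $\mathsf G^{1/2}\Lambda\mathsf G^{-1/2}$. Then $\Psi^*\Psi=1$,
and $\Lambda$ is Hermitian.

Truncate both series at an arbitrarily high order and form $\iota_e(\chi\Psi)$. By
\eqref{G-taylor}, this is an approximate solution for $P/h$, with an error of
arbitrarily high order in $t$. By Proposition \ref{P-lead}, $P/h$ has exactly $m$
eigenvalues in $\Hi_e$ of the form $\V_0+t^2(\kappa'+o(1))$. The rest of its
spectrum is at distance at least $ct^2$ from them. By Lemma \ref{L-quasi}, these
eigenvalues agree with those of the truncated $\Lambda$ up to an error of
arbitrarily high order.

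The truncated $\Lambda$ is a Hermitian matrix polynomial in $t^2=g^{2/3}$ which
does not depend on $e$. By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, its
eigenvalues are analytic functions of $t^2$ near $0$. Their order is therefore
fixed for small $t>0$. This proves the expansion. The statements on eigenfunctions
follow from \eqref{G-agmon} and Lemma \ref{L-quasi}.
\end{proof}

In particular, the gap in each flux sector is
\[
E^e_2-E^e_1=\tfrac12L^{-d/3}(\kappa_2-\kappa_1)\,g^{2/3}+O(g^{4/3}).
\]

\begin{Remark}
The operator $P$ quantizes a fixed smooth function on $\mathrm T^*Q$, with $h$ as
Planck's constant. Since $\|h\nabla\psi\|=O(\sqrt h)$, the eigenstates above
concentrate in phase space on the point strata described in Section
\ref{S-model}. Their eigenvalues contain a nonzero term $h^{4/3}$. So they are not
asymptotic to elements of $\mathbb C[[h]]$, the ring over which the reduced star
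product of \cite{PRS} is defined.
\end{Remark}

\section{Tunnelling between the strata}\label{S-tun}

\subsection{The tunnelling distance}

For $z\in Z^d$ and $e\neq0$, define
\[
S(z)=\inf_b\int\sqrt{\V(b)-\V_0}\;|\dot b|\,dt,\qquad
S_e=\min\{S(z):e(z)\neq1\}.
\]
The infimum is over Lipschitz paths $b$ \emph{in $F$} from $\one$ to $z\cdot\one$.
Such paths exist. Indeed, write $z_\mu=\exp(LY_\mu)$ with all $Y_\mu$ in the Lie
algebra of one maximal torus. The connections $b(v,\mu)=\exp(tY_\mu)$ are flat and
lead to the connected orbit $O_z$.

\begin{Lemma}\label{L-dist}
As $K\to\infty$, $\rho_K(O_1,O_z)$ increases to $S(z)$. In particular, $S(z)>0$
for $z\neq1$.
\end{Lemma}

\begin{proof}
Clearly $\rho_K(O_1,O_z)$ is nondecreasing in $K$, is at most $S(z)$, and is
positive for $z\neq1$. Let $s$ be its limit. Choose paths from $O_1$ to $O_z$
whose $\W_K$-weighted lengths tend to $s$.

Fix a small $\varrho>0$ and consider the closed $\varrho$-neighborhoods of the
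orbits $O_{z'}$. From each path, retain the arc from its last visit to the
neighborhood of $O_1$ until it meets another neighborhood. Repeat this from the
new neighborhood, until that of $O_z$ is reached. This gives fewer than $|Z|^d$
arcs. On them $\W_K\geq\W_1\geq c_\varrho>0$. Hence their Riemannian lengths are
bounded above, and they are also bounded away from zero.

Parametrize the arcs with constant speed. Along a subsequence, they connect the
same sequence of neighborhoods and converge uniformly. Since
$\int\sqrt U\,|\dot b|\,dt=O(K^{-1/2})$, the limit arcs lie in $F$. Their total
$\W$-weighted length is at most $s$.

A flat connection within $\varrho$ of $\one$ has holonomies with commuting
logarithms $LY_\mu$, where $|Y_\mu|\leq C\varrho$. It is gauge equivalent to the
translation invariant connection $\exp(Y_\mu)$. So it can be joined to $O_1$ in
$F$ by a path of length $O(\varrho)$. By symmetry, the same holds near every
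$O_{z'}$. Paths inside $O_{z'}$ have weighted length zero. Joining the limit arcs
in this way gives $S(z)\leq s+O(\varrho)$.
\end{proof}

\subsection{A lower bound for the resolvent}

\begin{Proposition}\label{P-res}
Let $z\in Z^d$, $\epsilon>0$ and $\lambda=\lambda^0_1-h^2$. There is $R>0$ with
the following property. If $B_z$ denotes the ball of radius $2R\sqrt h$ about
$z\cdot\one$, then for small $h$,
\[
\big\langle1_{B_z},(P-\lambda)^{-1}1_{B_1}\big\rangle
\geq\exp\big(-(S(z)+\epsilon)/\sqrt h\big).
\]
\end{Proposition}

\begin{proof}
Choose a Lipschitz path $b:[0,1]\to F$ from $\one$ to $z\cdot\one$, and
$\alpha>0$, with
\[
\int_0^1\sqrt{\W(b)+3\alpha}\;|\dot b|\,dt<S(z)+\epsilon/2 .
\]

\emph{Wave packets.} In this proof we trivialize $\mathrm TQ$ by left
translations. For each $a\in F$ there is a real normalized
$\Phi\in C_c^\infty(\q)$ with
\[
\int|\nabla\Phi|^2+|D_a\xi|^2\Phi^2<\V(a)+\alpha .
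\]
The same $\Phi$ works near $a$. So we can divide $[0,1]$ into finitely many
intervals, such that one function $\Phi_i$ works along the $i$-th interval. Choose
$R$ such that all $\Phi_i$ are supported in $|\xi|<R$.

For $t$ in the $i$-th interval, define $\phi_t$ by
$\phi_t(b(t)\exp\sqrt h\,\xi)=c_h\Phi_i(\xi)$, normalized in $L^2(Q)$. Taylor
expansion at $b(t)\in F$ gives $\p[\phi_t]\leq h(\V(b(t))+2\alpha)$ for small $h$,
uniformly in $t$.

\emph{A supersolution.} Let $\sigma$ be smooth, with $0\leq\sigma\leq1_{B_1}$ and
$\sigma=1$ within distance $\frac32R\sqrt h$ of $\one$. The function
$\zeta=(P-\lambda)^{-1}\sigma$ is smooth and positive. Since
$(P-\lambda)\zeta\geq0$, identity \eqref{G-GS} gives, for smooth real $\phi$,
\begin{equation}\label{G-ric}
h^2\|\nabla\phi-\phi\nabla\log\zeta\|^2\leq\p[\phi]-\lambda\|\phi\|^2 .
\end{equation}
Take a cutoff $\chi_1$ at scale $\sqrt h$, supported where $\sigma=1$ and equal to
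$1$ within distance $R\sqrt h$ of $\one$. Then
$(P-\lambda)\chi_1\leq Ch\sigma\leq\sigma$. The resolvent preserves positivity, so
$\zeta\geq\chi_1$.

\emph{Transport.} Put $m(t)=\int\phi_t^2\log\zeta$. By the last inequality,
$m(0)\geq0$. Within each interval, the $\phi_t$ are left translates of one
another. So for almost every $t$ we have $m'(t)=\int\phi_t^2\,Y(\log\zeta)$, where
$Y$ is a right invariant vector field of length $|\dot b(t)|$. Since $Y$ is
divergence free, $\int\phi_t\,Y(\phi_t)=0$. Now \eqref{G-ric}, the Cauchy--Schwarz
inequality and $\lambda=h(\V_0+o(1))$ give
\[
|m'(t)|\leq h^{-1/2}\sqrt{\W(b(t))+3\alpha}\;|\dot b(t)| .
\]

At a division point $t$, apply \eqref{G-ric} to a cutoff in $\xi$ which equals $1$
on $|\xi|\leq R$. This shows that the gradient of
$\xi\mapsto\log\zeta(b(t)\exp\sqrt h\,\xi)$ is bounded in $L^2(|\xi|\leq R)$,
uniformly in $h$. By the Poincar\'e inequality, the averages of this function
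against two bounded probability densities on the ball differ by $O(1)$. So the
jump of $m$ at $t$ is $O(1)$. Altogether,
\[
m(1)\geq-(S(z)+\epsilon/2)/\sqrt h-O(1).
\]
By Jensen's inequality, $\int\phi_1^2\,\zeta\geq e^{m(1)}$. Finally,
$\phi_1^2\leq Ch^{-\dim Q/2}1_{B_z}$ and $\zeta\leq(P-\lambda)^{-1}1_{B_1}$.
\end{proof}

\subsection{The energy of electric flux}

\begin{Theorem}\label{T-tun}
For every flux $e\neq0$ one has $E^e_1>E^0_1$ and
\[
\lim_{g\to0}\,g\log\big(E^e_1-E^0_1\big)=-S_e .
\]
For every $j$ there is $c>0$ such that $E^e_j-E^0_j=O(e^{-c/g})$.
\end{Theorem}

\begin{proof}
Put $\Delta_e=\lambda^e_1-\lambda^0_1$. It is positive, because the ground state
of $P$ is simple.

\emph{Upper bound.} Fix $K$, let $s=\min\{\rho_K(O_1,O_z):e(z)\neq1\}$, and let
$0<\epsilon<s/2$. For each value $\tau$ of $e$, let $O^\tau$ be the union of the
$O_z$ with $e(z)=\tau$. Different sets $O^\tau$ have $\rho_K$-distance at least
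$s$. Choose a Lipschitz function $\theta$ with values in $[0,1]$, equal to $1$ on
$[0,s/2-\epsilon]$ and to $0$ on $[s/2,\infty)$. Put
\[
u=\sum\nolimits_\tau\tau\,\theta\big(\rho_K(\cdot,O^\tau)\big).
\]
At each point at most one summand is nonzero. The function $u$ lies in $\Hi_e$,
satisfies $|u|\leq1$, and equals $e(z)$ near $O_z$. Its gradient is supported where
$\varphi_K\geq s/2-\epsilon$.

By \eqref{G-agmon}, $\|u\psi_0\|=1-O(e^{-c/\sqrt h})$. Together with
\eqref{G-GS}, the same estimate gives
\begin{equation}\label{G-up}
\p[u\psi_0]-\lambda_1^0\|u\psi_0\|^2=h^2\int|\nabla u|^2\psi_0^2
\leq\exp\big(-(s-3\epsilon)/\sqrt h\big)
\end{equation}
for small $h$. Let $\epsilon\to0$ and then $K\to\infty$. By Lemma \ref{L-dist},
$\limsup\sqrt h\log\Delta_e\leq-S_e$.

Multiplication by $u$ maps $\Hi_0$ to $\Hi_e$, and multiplication by $\bar u$ maps
$\Hi_e$ to $\Hi_0$. On the span of the first $j$ eigenfunctions, each increases the
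Rayleigh quotient by at most $O(e^{-c/\sqrt h})$, again by \eqref{G-agmon}. The
min-max principle gives the last assertion of the theorem.

\emph{Lower bound.} Fix $z$ with $e(z)\neq1$ and $S(z)=S_e$. Fix $\epsilon>0$, and
take the balls $B_1$, $B_z$ from Proposition \ref{P-res}. Keep one function $u$ as
above, for which the right hand side of \eqref{G-up} is exponentially small.

Let $\psi_e\in\Hi_e$ be a normalized eigenfunction for $\lambda_1^e$. Since
$\kappa_2>\kappa_1$, we have $\lambda^e_2-\lambda_1^0\geq ch^{4/3}$.So \eqref{G-up} shows that $\|\psi_e-u\psi_0\|=O(e^{-c/\sqrt h})$, after a choice
of phase. By elliptic regularity, the Lipschitz constant of $\psi_e-u\psi_0$ is
bounded by a power of $1/h$. Hence, with a smaller $c$,
\begin{equation}\label{G-sup}
\sup|\psi_e-u\psi_0|=O(e^{-c/\sqrt h}).
\end{equation}

Next we show that
\begin{equation}\label{G-harn}
\psi_0\geq\exp(-Ch^{-1/6})\quad\text{on }B_1\cup B_z .
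\end{equation}
By Theorem \ref{T-exp}, a fixed fraction of the mass of $\psi_0^2$ lies on the
gauge orbits of the points $\exp(x,y)$ with $|x|\leq Ch^{1/3}$ and
$|y|\leq Ch^{1/2}$. Since $Q$ has finite volume, $\psi_0\geq c$ at one such point.
On the geodesic from $\one$ to this point, and within distance $O(\sqrt h)$ of it,
we have $U\leq Ch$. After rescaling lengths by $\sqrt h$, the equation for $\psi_0$
has bounded coefficients there. Harnack's inequality \cite[Thm.~8.20]{GT}, applied
along a chain of $O(h^{-1/6})$ unit balls, proves \eqref{G-harn} on $B_1$. It holds
on $B_z$ by symmetry.

By \eqref{G-sup} and \eqref{G-harn}, the quotient $w=\psi_e/\psi_0$ tends
uniformly to $1$ on $B_1$ and to $e(z)$ on $B_z$. The operator
$\mathcal K=h^2(P-\lambda^0_1+h^2)^{-1}$ has a positive symmetric kernel and fixes
$\psi_0$. Therefore
\begin{align*}
\frac{\Delta_e}{\Delta_e+h^2}&=1-\langle\psi_e,\mathcal K\psi_e\rangle
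=\frac12\iint|w(a)-w(a')|^2\,\psi_0(a)\,\mathcal K(a,a')\,\psi_0(a')\,da\,da'\\
&\geq c\exp(-2Ch^{-1/6})\,\langle1_{B_z},\mathcal K1_{B_1}\rangle .
\end{align*}
Proposition \ref{P-res} gives $\liminf\sqrt h\log\Delta_e\geq-S_e-\epsilon$. Since
$\epsilon$ is arbitrary and $\sqrt h=g$, the theorem follows.
\end{proof}

\subsection{The case $G=\mathrm{SU}(2)$}

\begin{Corollary}\label{C-su2}
For $G=\mathrm{SU}(2)\subset\mathrm U(2)$ and every $e\neq0$,
\[
S_e=\sqrt{2L^d}\int_0^{\pi/L}\sqrt{\W_*(\theta)}\,d\theta,\qquad
\W_*(\theta)=2(d-1)\sum_k\big(\omega(k+2\theta\hat1)-\omega(k)\big).
\]
\end{Corollary}

\begin{proof}
Every flat connection is gauge equivalent to one of the form
$a(v,\mu)=\mathrm{diag}(e^{i\theta_\mu},e^{-i\theta_\mu})$. By \eqref{G-V},
\[
\W(a)=2(d-1)\sum_k\big(\omega(k+2\theta)-\omega(k)\big),\qquad
\theta=(\theta_1,\dots,\theta_d).
\]
The sum $\sum_k\exp(-t\,\omega(k+2\theta)^2)$ is a product of $d$ positive factors.
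The $\mu$-th factor depends only on $\theta_\mu$, and the expansion in closed walks
shows that it is maximal at $\theta_\mu=0$. By \eqref{G-sqrt},
$\W(a)\geq\W_*(\theta_\mu)$ for each $\mu$.

Let $\vartheta_\mu(a)\in[0,\pi/L]$ be $L^{-d}$ times the sum of
$\arccos(\frac12\tr a(\pi))$ over the $L^{d-1}$ straight loops $\pi$ in direction
$\mu$. The function $\arccos(\frac12\tr)$ is $2^{-1/2}$ times the distance from the
identity. By the Cauchy--Schwarz inequality, $\vartheta_\mu$ has Lipschitz constant
at most $(2L^d)^{-1/2}$. Since $\W_*$ is even and $\pi/L$-periodic, we have
$\W\geq\W_*(\vartheta_\mu)$ on $F$.

If $z_\mu=-1$, then $\vartheta_\mu$ runs from $0$ to $\pi/L$ along any path from
$\one$ to $z\cdot\one$. So $S(z)$ is at least the stated integral. If $z_\mu$ is
the only nontrivial component of $z$, then varying $\theta_\mu$ alone attains this
value. Finally, $e$ is nontrivial on at least one such $z$.
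\end{proof}

\section{Estimates uniform in the volume}\label{S-unif}

In this section, $C$ and $c$ depend only on $G$ and $d$, and $C_\delta$ may also
depend on $\delta$. No constant depends on $L$ or on $h\in(0,1]$. We write $\E$ for
the expectation with respect to $\psi_0^2$, and $\|\cdot\|_2$ for the corresponding
$L^2$-norm.

\subsection{The ground state energy}

\begin{Lemma}\label{L-upper}
For $0<\delta\leq1$, one has
$\lambda^0_1\leq h\V_0+hL^d(C\delta+C_\delta\sqrt h)$.
\end{Lemma}

\begin{proof}
Let $\Omega_\delta=(D_\one^*D_\one+\delta^2)^{1/2}$ on $\q$, and let $\xi$ be
Gaussian with density proportional to $\exp(-\langle\xi,\Omega_\delta\xi\rangle)$.
All components of $\xi$ and of $\Omega_\delta\xi$ have variance at most $C/\delta$.

Fix $\varrho$ smaller than the injectivity radius of $G$. The map
\[
\Upsilon(Y)=\exp\big(Y/\sqrt{1+|Y|^2/\varrho^2}\big)
\]
is a diffeomorphism from $\g$ onto a ball in $G$, with bounded second derivatives.
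It satisfies $\|(d\Upsilon_Y)^{-1}\|\leq1+C|Y|(1+|Y|)^2$, and the logarithm of its
Jacobian has bounded gradient.

Let $\psi^2$ be the density of the random connection
$a(\ell)=\Upsilon(\sqrt h\,\xi_\ell)$. Because of the Gaussian decay, $\psi$ is
smooth on $Q$. The chain rule and Taylor's theorem give
\[
h|\nabla_\ell\log\psi|^2\leq|(\Omega_\delta\xi)_\ell|^2+\sqrt h\,\mathcal P,\qquad
h^{-1}|f_p|^2\leq|(D_\one\xi)_p|^2+\sqrt h\,\mathcal P .
\]
In each case, $\mathcal P$ is bounded by a fixed polynomial in boundedly many
components of $\xi$ and $\Omega_\delta\xi$. Taking expectations and summing, we get
\[
h^{-1}\p[\psi]\leq\tfrac12\Tr\big(\Omega_\delta+D_\one^*D_\one\Omega_\delta^{-1}\big)
+C_\delta\sqrt h\,L^d\leq\V_0+\delta\dim Q+C_\delta\sqrt h\,L^d .
\]
This bounds $\lambda_1^0/h$, because $\lambda^0_1$ is the bottom of the spectrum on
all of $L^2(Q)$.
\end{proof}

Take $\delta=1$. Since $\V_0\leq CL^d$, translation invariance gives
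$\E|f_p|^2\leq Ch$ for every plaquette.

As in \cite{Ch1}, we now compare with the trivial connection by means of a tree
gauge. Let $B$ be a cube in the lattice which does not wrap around the torus.
Choose a maximal tree in $B$ with root $v_0$. A gauge transformation with
$\gamma(v_0)=1$ makes all tree links equal to $1$. Every other link of $B$ then
becomes a product of boundedly many conjugates of plaquette variables and their
inverses. Consequently, let $\Phi$ be a fixed smooth function of the links in $B$
which is invariant under all $\gamma$ with $\gamma(v_0)=1$. Then
$|\Phi-\Phi(\one)|\leq C_{B,\Phi}\sum_{p\subset B}|f_p|$, and so
\begin{equation}\label{G-tree}
\E\,|\Phi-\Phi(\one)|\leq C_{B,\Phi}\sqrt h .
\end{equation}

\begin{Lemma}\label{L-score}
Let $0<\delta\leq1$, and let $X$ be the vector field of Lemma \ref{L-square}. There
is $L_\delta$ such that for $L\geq L_\delta$ and every link $\ell$,
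\[
|\lambda_1^0-h\V_0|\leq hL^d(C\delta+C_\delta\sqrt h),\qquad
\|h\nabla_\ell\log\psi_0+X_\ell\|_2^2\leq h(C\delta+C_\delta\sqrt h).
\]
\end{Lemma}

\begin{proof}
The function $\Tr r(D^*D)$ is the sum of the traces of its diagonal blocks, one for
each link. Each such trace is a smooth gauge invariant function on a cube whose
size depends only on $\delta$. By \eqref{G-tree}, \eqref{G-q} and Lemma
\ref{L-square},
\[
\E\dv X\geq\Tr r(D_\one^*D_\one)-C_\delta\sqrt h\,L^d
\geq\V_0-L^d(C\delta+C_\delta\sqrt h).
\]
Apply Lemma \ref{L-square} to $\psi_0$ and compare with Lemma \ref{L-upper}. This
gives the first estimate. It also gives the second one summed over all links, with
an additional factor $L^d$ on the right. Translation invariance removes the sum and
this factor.
\end{proof}

\subsection{Closing of the gap}

\begin{Theorem}\label{T-unif}
As $g\to0$,
\[
\sup_{L\geq2}\,\big(E^0_2-E^0_1\big)\to0,\qquad
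\sup_{L\geq2}\,L^{-d}\big|E^0_1-\tfrac12\V_0\big|\to0 .
\]
\end{Theorem}

\begin{proof}
Theorem \ref{T-exp} takes care of any finite set of values of $L$. So the second
assertion follows from Lemma \ref{L-score}. For the first, fix $\tau\in(0,1)$. It
suffices to prove that $\lambda^0_2-\lambda^0_1\leq C\tau h$ for $L\geq L(\tau)$
and $h\leq h(\tau)$. We use the variational principle with a trial state of the
form (observable)$\,\cdot\,\psi_0$, as in Feynman's discussion \cite{Fe}.

\emph{A long-wave mode.} Choose a finitely supported real function $\sigma$ on the
plaquettes of $\mathbb Z^d$ such that $w=\dd_1^*\sigma$ satisfies $|w|=1$ and
$|\dd_1w|\leq\tau$ in $\ell^2$. For example, take $\sigma(v,12)$ proportional to
$s(v/R)$, with $0\neq s\in C_c^\infty(\mathbb R^d)$ and $R$ large, and all other
components zero. Then $|\dd_1w|/|w|=O(1/R)$.

Fix $\delta$ with $\delta\,(\sum_\ell|w_\ell|)^2\leq\tau$, and let $X$ be the
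corresponding vector field. Fix a cube $B$ containing the supports of $\sigma$ and
$w$, and all links on which $X_\ell$ depends for $w_\ell\neq0$. Let
$L\geq L_\delta$ be so large that $B$ does not wrap around the torus. Below, $C'$
denotes constants which depend on these choices, but not on $L$ or $h$.

Let $t_v(a)\in G$ be the product of the link variables along the tree from $v_0$ to
$v$. Let $e_1,\dots,e_n$ be an orthonormal basis of $\g$, and let $\mathrm{pr}$ be
the orthogonal projection from matrices onto $\g$. Define vector fields $V_i$, a
$\g$-valued function $Y$ and real functions $N_i$, $s_i$ by
\begin{align*}
V_i(v,\mu)&=w_{(v,\mu)}\Ad(t_v)^{-1}e_i,&
Y&=h^{-1/2}\sum_{p=(v,\mu\nu)}\sigma_p\Ad(t_v)\,\mathrm{pr}f_p,\\
N_i&=h^{-1/2}\langle V_i,X\rangle,&
s_i&=\sqrt h\;V_i(\log\psi_0).
\end{align*}
They are invariant under the gauge transformations with $\gamma(v_0)=1$. The
function $|Y|$ is invariant under all gauge transformations. It is also
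$Z^d$-invariant, because $Z^d$ acts on the links of $B$ by gauge transformations.

At $a=\one$ we have $f=0$ and $X=0$. There the differential of $X$ is
$r(D_\one^*D_\one)$, and that of $\sqrt h\,Y$ is $A\mapsto\sum_\ell w_\ell A(\ell)$.
Hence, at $a=\one$,
\begin{equation}\label{G-atone}
\begin{gathered}
\sqrt h\,V_i(Y)=e_i,\qquad h\langle\nabla Y_i,\nabla Y_j\rangle=\delta_{ij},\\
\sqrt h\,V_i(N_i)=\langle w,r(\dd_1^*\dd_1)w\rangle\leq|\dd_1w|\leq\tau .
\end{gathered}
\end{equation}
The left hand sides are smooth functions on $B$ which do not depend on $h$. By
\eqref{G-tree}, they differ from these values by at most $C'\sqrt h$ in mean.

\emph{The electric field of the mode is small.} By Lemma \ref{L-score} and the
choice of $\delta$, we have $\|s_i+N_i\|_2\leq C\sqrt\tau$ for $h\leq h(\tau)$.
Since $|\dv V_i|\leq C'$, integration by parts gives, for Lipschitz $\theta$,
\begin{equation}\label{G-ibp}
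\big|\,\E\big(\sqrt h\,V_i(\theta)\big)+2\,\E(s_i\theta)\big|
\leq C'\sqrt h\,\|\theta\|_2 .
\end{equation}
Take $\theta=N_i$ and use \eqref{G-atone}. This yields
\[
2\|N_i\|_2^2\leq\tau+C'\sqrt h+(C\sqrt\tau+C'\sqrt h)\|N_i\|_2 .
\]
Decreasing $h(\tau)$, we get $\|N_i\|_2\leq C\sqrt\tau$. Hence
$\|s_i\|_2\leq C\sqrt\tau$.

\emph{The observable $|Y|$ has large variance.} Let $m=\E|Y|$, and suppose that the
standard deviation of $|Y|$ is at most $b=c\,\tau^{-1/2}$. Choose a continuous
function $\chi$ with values in $[0,1]$, equal to $1$ on $[m-2b,m+2b]$ and to $0$
outside $[m-3b,m+3b]$. By Chebyshev's inequality, $\E\chi(|Y|)\geq3/4$. The vector
field
\[
\Xi(y)=\frac y{|y|^n}\int_0^{|y|}s^{n-1}\chi(s)\,ds
\]
on $\g$ is continuously differentiable. It satisfies $\dv\Xi=\chi(|y|)$,
$|\Xi|\leq6b$ and $\|d\Xi\|\leq C$. Apply \eqref{G-ibp} to $\theta=\Xi_i(Y)$, sum
over $i$, and use \eqref{G-atone}. We obtain
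\[
\tfrac34-C'\sqrt h\leq Cb\,(\sqrt\tau+C'\sqrt h).
\]
This is false if $c$ is a sufficiently small constant and $h\leq h(\tau)$. With
this $c$, therefore, $\|\,|Y|-m\|_2^2\geq c^2/\tau$.

\emph{Conclusion.} The state $(|Y|-m)\psi_0$ lies in $\Hi_0$ and is orthogonal to
$\psi_0$. By \eqref{G-atone}, we have $h\,\E\big|\nabla|Y|\big|^2\leq2$ for
$h\leq h(\tau)$. Now \eqref{G-GS} gives
\[
\lambda_2^0-\lambda_1^0\leq
\frac{h^2\,\E\big|\nabla|Y|\big|^2}{\|\,|Y|-m\|_2^2}\leq C\tau h .\qedhere
\]
\end{proof}

\begin{Remark}
For large $L$, the low-energy state is created by a gauge invariant observable
supported in a cube whose size depends only on $\tau$. So in large volumes the
small gap does not come from the zero modes of the torus.
\end{Remark}

\section{Outlook}

The following problems remain open.

\begin{enumerate}
\item For $d=3$, the expansion of Theorem \ref{T-exp} is expected to survive the
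limit $L\to\infty$ once $g$ is replaced by the running coupling \cite{Lu}. A proof
would need renormalized estimates which are uniform in $L$.

\item Theorem \ref{T-unif} gives no rate. In infinite volume, one expects a gap of
order $g^2$ for $d=2$ and a gap exponentially small in $1/g^2$ for $d=3$.

\item Theorem \ref{T-tun} determines the exponent of the flux energy. The
prefactor computed in \cite{vBK} has yet to be justified.

\item The eigenstates live on the two scales $h^{1/3}$ and $h^{1/2}$. It would be
interesting to recover the expansion of Theorem \ref{T-exp} from representations
of the reduced star product of \cite{PRS} over $\mathbb C((h^{1/6}))$, and to
relate the eigenstates to the costratification of \cite{HRS,FJRS}.
\end{enumerate}

\appendix

\section{Tools from spectral theory}

Let $P=-h^2\Delta+U$ be a Schr\"odinger operator with smooth real potential on a
closed connected Riemannian manifold, and let $\p$ be its quadratic form. Its
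lowest eigenvalue is simple and has a positive eigenfunction. Below the spectrum,
its resolvent has a positive symmetric kernel. See \cite[XIII.12]{RS}.

Two identities follow by integration by parts. If $w$ is real and Lipschitz and
$\psi$ is in the domain of $P$, then
\begin{equation}\label{G-IMS}
\p[w\psi]=\operatorname{Re}\langle w^2\psi,P\psi\rangle+h^2\int|\nabla w|^2|\psi|^2 .
\end{equation}
If $\zeta$ is smooth and positive and $u$ is complex valued and Lipschitz, then
\begin{equation}\label{G-GS}
\p[u\zeta]=h^2\int|\nabla u|^2\zeta^2+\int|u|^2\zeta\,P\zeta .
\end{equation}

\begin{Lemma}\label{L-quasi}
Let $T$ be self-adjoint with discrete spectrum. Assume that it has exactly $m$
eigenvalues in a compact interval $I\subset[-C,C]$, and no other eigenvalue within
distance $s\in(0,1]$ of $I$. Let $\Lambda$ be a Hermitian $m\times m$ matrix with
spectrum in $I$. Let $\Psi$ be a linear map from $\mathbb C^m$ to the domain of $T$
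with
\[
\|\Psi^*\Psi-1\|+\|T\Psi-\Psi\Lambda\|\leq\tau .
\]
If $\tau/s$ is small enough, then the ordered eigenvalues of $\Lambda$ and those of
$T$ in $I$ differ by $O(\tau/s)$. Every unit vector in the spectral subspace of $I$
is within $O(\tau/s)$ of the range of $\Psi$. The constants depend only on $m$ and
$C$.
\end{Lemma}

\begin{proof}
Let $\Pi_I$ be the spectral projection of $I$. If $\Lambda v=\lambda v$ and
$|v|=1$, then
\[
s\,\|(1-\Pi_I)\Psi v\|\leq\|(T-\lambda)\Psi v\|\leq\tau .
\]
So $\Pi_I\Psi=\Psi+O(\tau/s)$ is a bijection onto the range of $\Pi_I$, and it is
isometric up to $O(\tau/s)$. Moreover, $T\Pi_I\Psi=\Pi_I\Psi\Lambda+O(\tau)$. Now
compare Rayleigh quotients and apply the min-max principle.
\end{proof}

\end{document}
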